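\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{crl}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\cs}{{\mathcal S}}
\newcommand{\cu}{{\mathcal U}}
\newcommand{\cv}{{\mathcal V}}
\newcommand{\cw}{{\mathcal W}}
\newcommand{\lam}{\lambda}
\newcommand{\Lam}{\Lambda}
\newcommand{\sm}{\setminus}
\newcommand{\tb}{\tilde\beta}
\newcommand{\xlm}{X_{\lambda,\mu}}
\newcommand{\cls}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\St}{St}

\title[Rational homology spheres among spaces of polynomials]
{Rational homology spheres among the spaces of complex monic polynomials with multiple roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all number partitions $\lam$ for which the one-point compactification of the space of polynomials $\prod(z-z_i)^{\lam_i}$ has the rational homology of a sphere. This happens if and only if no three primitive identities among the parts of $\lam$, of three different weights, add up to zero. In that case all of Kozlov's complexes of marked forests $\xlm$, $\mu\neq\lam$, are contractible. Otherwise one of them has nonzero reduced rational homology in degree $0$ or $1$.

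The result extends a theorem of Arnold and gives the exact range of validity of a conjecture of Sundaram and Welker. As an application we show that the conjecture holds for $\exp(\Theta(\log^2n))$ partitions of $n$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\lam=(\lam_1,\dots,\lam_l)$ be a partition of $n$, of length $l=l(\lam)$.

\begin{df}
The space $\Sigma_\lam$ is the one-point compactification of the set of all polynomials $(z-z_1)^{\lam_1}\cdots(z-z_l)^{\lam_l}$, where $z_1,\dots,z_l$ are complex numbers, not necessarily distinct. We call $\lam$ {\bf spherical} if $\Sigma_\lam$ has the rational homology of $S^{2l}$.
\end{df}

\begin{thm}[Arnold, \cite{Ar}]\label{arn}
Every partition $(k^m,1^{n-km})$ is spherical.
\end{thm}

Sundaram and Welker \cite{SW} conjectured that all partitions are spherical. Starting from their equivariant formula for subspace arrangements, Kozlov \cite{Ko1} attached a triangulated space $\xlm$ to each coarsening $\mu\geq\lam$, so that the reduced rational Betti numbers satisfy
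\begin{equation}\label{formula}
\tb_i(\Sigma_\lam)=\sum_{\mu\geq\lam}\tb_{i-2l(\mu)-1}(\xlm).
\end{equation}
Here $X_{\lam,\lam}=\emptyset$ accounts for the class in degree $2l$. Kozlov showed that the other spaces $\xlm$ are collapsible for Arnold's partitions, and are cones for \emph{generic} partitions, those in which different submultisets of parts have different sums. He also disproved the conjecture, using $\lam=(7,6,4,3,2,1)$.

A parallel question concerns the number of such polynomials defined over ${\mathbb F}_q$. Almousa and Wood \cite{AW} proved that it equals $q^l$ when $\lam=(b_m^{e_m},\dots,b_0^{e_0},1^k)$ with $b_i\geq\sum_{j<i}e_jb_j$. This formula is known to fail for $(3,2,2,1,1)$, see \cite{AW,VW}.

In this paper we give a necessary and sufficient condition which applies to every individual partition.

\begin{df}\label{dtri}
A {\bf resonance} of $\lam$ is a vector $z\in\{-1,0,1\}^l$ with $\sum z_i\lam_i=0$. Its {\bf weight} is $\sum_{z_i=1}\lam_i$. A nonzero resonance is {\bf primitive} if it is not a sum of two nonzero resonances with disjoint supports. A {\bf scalene triangle} is a triple of primitive resonances which have three different weights and whose sum is $0$. We call $\lam$ {\bf tame} if it has no scalene triangle.
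\end{df}

For example, Kozlov's partition has the scalene triangle
\[
7+3=6+4,\qquad 4+1=3+2,\qquad 2+6=1+7,
\]
with weights $10$, $5$ and $8$. Our main result says that such triangles are the only obstruction, and that no further relations among the parts can cancel their effect.

\begin{thm}\label{main}
For every number partition $\lam$ the following are equivalent:
\begin{enumerate}
\item[(a)] $\lam$ is tame;
\item[(b)] $\xlm$ is contractible for every $\mu>\lam$;
\item[(c)] $\lam$ is spherical;
\item[(d)] $\tb_0(\xlm)=\tb_1(\xlm)=0$ for every $\mu>\lam$.
\end{enumerate}
\end{thm}

The implications (b)$\Rightarrow$(c)$\Rightarrow$(d) follow from \eqref{formula}, so we have to prove (a)$\Rightarrow$(b) and (d)$\Rightarrow$(a). Theorem~\ref{arn} is a special case, since a primitive resonance of $(k^m,1^{n-km})$ has weight $1$ or $k$. We do not decide whether the spaces in (b) are always collapsible, as they are in that case.

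The paper is organized as follows.

In Section~\ref{s2} we fix the terminology.

In Section~\ref{s3} we recall the spaces $\xlm$ and establish the properties which hold for all partitions.

In Section~\ref{s4} we show that $\lam$ is tame exactly when a natural distance between collections of its parts is an ultrametric.

In Section~\ref{s5} we use this ultrametric to prove (a)$\Rightarrow$(b).

In Section~\ref{s6} we construct a homology class from a minimal partition which is not tame, and prove (d)$\Rightarrow$(a).

In Section~\ref{s7} we make the criterion explicit for short partitions and for partitions with many parts $1$, count spherical partitions, and extend the formula of Almousa and Wood to all of them.

\section{Terminology}\label{s2}

\subsection{Partitions}
We write $\rho\vdash m$ if $\rho$ is a number partition of $m$, and we list parts in decreasing order. The empty partition of $0$ is allowed. We write $\rho\leq\nu$ if $\nu$ arises by adding up groups of parts of $\rho$. Unions of partitions, and subpartitions, are meant in the sense of multisets. A \emph{filter} is an upward closed set of partitions of $m$. We shall need the cancellation rule
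\begin{equation}\label{cancel}
\rho\cup\gamma\leq\nu\cup\gamma\iff\rho\leq\nu.
\end{equation}
To see the forward implication, it is enough to take $\gamma=(c)$. If the added part $c$ on the left is not itself the group which forms the added part on the right, interchange it with that group.

The lattice of set partitions of $[m]=\{1,\dots,m\}$ is denoted by $\Pi_m$, and its one-block element by $\hat1$. The \emph{type} of a set partition is the number partition formed by the sizes of its blocks. The order complex of a poset $P$ is denoted by $\Delta(P)$.

\subsection{Resonances}
Fix $\lam$ and put $E=[l]$. For $A\subseteq E$, let $\lam_A$ be the subpartition indexed by $A$. We call $|A|=\sum_{i\in A}\lam_i$ the \emph{weight} of $A$; cardinality is denoted by $\#$. Let $F_m$ be the family of all subsets of weight $m$. For $A,B\in F_m$, the difference of indicator vectors $[A,B]=1_A-1_B$ is a resonance.

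The \emph{sides} of a resonance $z$ are the sets $z^\pm=\{i\mid z_i=\pm1\}$, and its weight is $|z|=|z^+|=|z^-|$. We say that $z$ meets or misses a set if its support does. A resonance $h$ is a \emph{summand} of $z$ if $h^+\subseteq z^+$ and $h^-\subseteq z^-$. Every resonance is a sum of primitive summands with disjoint supports. Two resonances $g,h$ are \emph{compatible} if $g^+\cap h^-=g^-\cap h^+=\emptyset$, that is, if $g-h$ is a resonance.

\begin{df}
The {\bf norm} $\|z\|$ is the least $s\geq0$ such that $z$ is a sum of resonances of weight at most $s$ with disjoint supports. For $A,B\in F_m$ we put $\delta(A,B)=\|[A,B]\|$.
\end{df}

A nonzero $z$ has a primitive summand of weight $\|z\|$. Moreover $\|z\|\leq|z|$, with equality if and only if $z$ is primitive. Primitivity and norm depend only on the parts in the support. In particular, subpartitions of tame partitions are tame.

The use of these vectors to encode the strata, and the word resonance, come from \cite{Ko2}, where the word refers to the whole system of relations and is attributed to B.~Shapiro. Primitive resonances are a labeled version of the primitive partition identities of \cite{DGS}.

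\subsection{Topological tools}
We use two standard facts.

\emph{The gluing lemma.} Let $f:\bigcup K_i\to\bigcup L_i$ be a map between CW complexes, each written as a finite union of subcomplexes, with $f(K_i)\subseteq L_i$. If $\bigcap_{i\in I}K_i\to\bigcap_{i\in I}L_i$ is a homotopy equivalence for every nonempty $I$, then so is $f$. In particular, a finite union of subcomplexes is contractible if all these intersections are.

\emph{The equivariant Whitehead theorem} \cite{Br}. Let $G$ be a finite group. If an equivariant map of $G$-CW complexes restricts to a homotopy equivalence of $H$-fixed sets for every subgroup $H$, then it is a $G$-homotopy equivalence. Hence it induces a homotopy equivalence of the orbit spaces.

\section{The spaces $X_{\Lam,\mu}$}\label{s3}

\subsection{Definitions}
For a set $\Lam$ of partitions of $m$, let $\Pi_\Lam\subseteq\Pi_m$ consist of the set partitions with type in $\Lam$. Let $\pi\in\Pi_m$ have type $\mu$ and stabilizer $\St_\pi$ in the symmetric group $\cs_m$. Put
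\[
Z_\Lam=\Delta(\Pi_\Lam)/\cs_m,\qquad
X_{\Lam,\mu}=\Delta(\{x\in\Pi_\Lam\mid x<\pi\})/\St_\pi .
\]
For the filter $\Lam=\{\rho\mid\rho\geq\lam\}$ we write $\xlm$. The simplices of $X_{\Lam,\mu}$ are orbits of chains. As in \cite[Section 4]{Ko1}, such an orbit is the same as a \emph{marked forest}: the levels are $\pi$ and the members of the chain, the vertices are their blocks, marked by size, and the edges record inclusion. Faces are obtained by deleting levels.

In \cite{Ko1} the space $\xlm$ is first defined using only joins of set partitions of type $\lam$, and is taken to be a point if $\pi$ is not such a join. The homotopy type is the same. Indeed, sending $x$ to the join of all set partitions of type $\lam$ below it is an equivariant, order-preserving, decreasing retraction, and its image has a largest element if $\pi$ is not such a join. Thus \eqref{formula} holds with the present definition.

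\begin{lm}\label{delete}
Let $\lam<\mu$ have the same largest part $c$, and let $\lam',\mu'$ arise by deleting one copy of $c$. Then $\xlm\cong X_{\lam',\mu'}$.
\end{lm}
\begin{proof}
Every forest of $\xlm$ has a leaf marked $c$. The component of this leaf is a path with all marks equal to $c$. Deleting one such component is a bijection onto the forests of $X_{\lam',\mu'}$, and it commutes with deletion of levels.
\end{proof}

\begin{lm}\label{cones}
Let $\Lam^0$ be a downward closed subset of $\Lam$. If $X_{\Lam,\nu}$ is contractible for all $\nu\in\Lam\sm\Lam^0$, then $Z_\Lam\simeq Z_{\Lam^0}$.
\end{lm}
\begin{proof}
Add the elements $\nu$ one at a time, finer ones first. The new simplices are the orbits of chains whose top has type $\nu$. Adding them amounts to attaching a cone over $X_{\Lam,\nu}$ along a map of its base, and the base is contractible.
\end{proof}

\subsection{A description by joins}
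Put $X_m=\Delta(\Pi_m\sm\{\hat1\})/\cs_m$. For a point $x\in X_m$, let $\rho(x)$ be the type of the finest member of the chain whose open simplex contains $x$. For $\mu=(\mu_1,\dots,\mu_p)$ and a point $x=\sum t_ix_i$ of the join $X_{\mu_1}*\dots*X_{\mu_p}$, put
\[
\rho(x)=\bigcup_{t_i>0}\rho(x_i)\ \cup\ \bigcup_{t_i=0}(\mu_i).
\]
This is constant on open cells. To the empty cell we assign the value $\mu$. Let $G_\mu\subseteq\cs_p$ be the group which permutes equal parts of $\mu$. It acts on the join.

\begin{lm}\label{join}
For a filter $\Lam$, the set $\widetilde X_{\Lam,\mu}=\{x\mid\rho(x)\in\Lam\}$ is a subcomplex of $X_{\mu_1}*\dots*X_{\mu_p}$, and $X_{\Lam,\mu}\cong\widetilde X_{\Lam,\mu}/G_\mu$.
\end{lm}
\begin{proof}
Passing to a face can only coarsen $\rho$, which gives the first claim. For the second we use the usual identification of a punctured product with a join, cf.\ \cite[Proposition 1.9]{Qu}. The complex $\Delta(\{x\mid x\leq\pi\})$ is the product of the cones $\Delta(\Pi_{\mu_i})$. Write its points as $((1-t_i)\hat1+t_iy_i)_i$. The subcomplex $\Delta(\{x\mid x<\pi\})$ is given by $\max t_i=1$, and rescaling to $\sum t_i=1$ identifies it with the join of the complexes $\Delta(\Pi_{\mu_i}\sm\{\hat1\})$. The finest member of the chain carrying a point is found coordinatewise. It remains to divide by $\St_\pi=(\prod\cs_{\mu_i})\rtimes G_\mu$.
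\end{proof}

\subsection{Reduction to one root}
The following proposition allows us to disregard the parts of $\lam$ outside a chosen subpartition.

\begin{prop}\label{reduce}
Assume that $\lam$ satisfies condition {\rm(d)} of Theorem~\ref{main}. Let $0<s<t$, let $\alpha\vdash s+t$ be a subpartition of $\lam$ with all parts less than $t$, and put $\Lam=\{\rho\vdash t\mid\alpha\leq\rho\cup(s)\}$. Then $\tb_1(X_{\Lam,(t)})=0$.
\end{prop}
\begin{proof}
Let $\lam^-\vdash n^-$ consist of the parts of $\lam$ which are less than $t$. For $\tau\vdash n^--t$ with all parts less than $t$, put
\[
\Lam_\tau=\{\rho\vdash t\mid\lam^-\leq\rho\cup\tau\}.
\]
By \eqref{cancel}, $\Lam=\Lam_\tau$ for $\tau=(s)\cup(\lam^-\sm\alpha)$.

We use augmented rational cellular chain complexes, graded so that a simplex with $k$ vertices has degree $k$. Let $D_\tau$ be this complex for $X_{\Lam_\tau,(t)}$ if $\Lam_\tau\neq\emptyset$, and let $D_\tau=0$ otherwise. We prove that $H_k(D_\tau)=0$ for $k\leq2$, assuming the same for all $\tau'<\tau$.

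We may suppose that $\Lam_\tau\neq\emptyset$. Then $\mu=(t)\cup\tau>\lam^-$. Let $D$ be the complex of $G_\mu$-coinvariants of the chains of $\widetilde X_{\lam^-,\mu}$, so that $H_k(D)=\widetilde H_{k-1}(X_{\lam^-,\mu};\Q)$. By Lemma~\ref{delete},
\[
X_{\lam^-,\mu}\cong X_{\lam,\,\mu\cup(\lam\sm\lam^-)}.
\]
This space is nonempty, so (d) gives $H_k(D)=0$ for $k\leq2$.

The cells of $\widetilde X_{\lam^-,\mu}$ are the joins $\sigma_0*\sigma$, where $\sigma_0$ is a cell of $X_t$, $\sigma$ is a cell of $X_{\tau_1}*X_{\tau_2}*\cdots$, either may be empty, and $\rho(\sigma_0)\in\Lam_{\rho(\sigma)}$. Since $t$ is not a part of $\tau$, the group $G_\mu$ acts on $\sigma$ only. Filter $D$ by the number $j$ of vertices of $\sigma$. The term $j=0$ is the subcomplex $D_\tau$. For $j\geq1$ the graded piece is a direct sum of complexes $D_{\rho(\sigma)}$ shifted up by $j$, one for each orbit of cells $\sigma$ whose stabilizer preserves orientation. Here $\rho(\sigma)<\tau$. By induction $H_k(D/D_\tau)=0$ for $k\leq3$. The exact sequence $H_{k+1}(D/D_\tau)\to H_k(D_\tau)\to H_k(D)$ completes the proof.
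\end{proof}

\section{Tame partitions}\label{s4}

\subsection{Two reformulations}
We consider the following conditions on $\lam$.

\begin{quote}
{\rm Condition (U).} If $z$, $z'$ and $z+z'$ are resonances, then $\|z+z'\|\leq\max(\|z\|,\|z'\|)$.
\end{quote}

\begin{quote}
{\rm Condition (E).} If $g,h$ are compatible primitive resonances with $|h|\leq|g|$ and $g^+\cap h^+\neq\emptyset$, then there is a set $H$ with $g^+\cap h^+\subseteq H\subseteq g^+$ and $|H|=|h|$.
\end{quote}

The requirement in (E) is trivially met if $|h|=|g|$. The two sides of a primitive resonance have no nonempty proper subsets of equal weight. Hence (E) for the pairs $(g,h)$ and $(-g,-h)$ has the following consequence.

\begin{quote}
(E$'$) If $g,h$ are compatible and primitive and $|h|<|g|$, then $h$ does not meet both sides of $g$.
\end{quote}

The next lemma is analogous to the completion criteria for Gr\"obner and Graver bases.

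\begin{lm}\label{rewrite}
Assume that {\rm(E)} holds for all pairs with $|g|\leq s$. If $\|z\|,\|z'\|\leq s$ and $z+z'$ is a resonance, then $\|z+z'\|\leq s$.
\end{lm}
\begin{proof}
Decomposing $z$ and $z'$, we write $z+z'$ as a sum of primitive resonances of weight at most $s$ whose positive sides are pairwise disjoint and whose negative sides are pairwise disjoint. Choose such an expression minimizing the sum of the cardinalities of the supports. We claim that the supports are then disjoint.

Otherwise two overlapping terms can be written as $g$ and $-h$, with $g,h$ compatible and $|h|\leq|g|$. After changing all signs if necessary, $g^+\cap h^+\neq\emptyset$. With $H$ as in (E),
\[
g-h=[H,h^+]+[(g^+\sm H)\cup h^-,\,g^-].
\]
The two terms on the right have disjoint supports and weight at most $s$. Replacing $g$ and $-h$ by the terms of their primitive decompositions gives an expression of the same kind with a smaller sum of cardinalities.
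\end{proof}

\begin{thm}\label{ultra}
Each of the conditions {\rm(U)} and {\rm(E)} is equivalent to tameness.
\end{thm}
\begin{proof}
Lemma~\ref{rewrite} shows that (E) implies (U), and (U) clearly excludes scalene triangles. Suppose that (E) fails. Choose a failing pair $(g,h)$ for which the triple $(|g|,|h|,\#(\supp g\cup\supp h))$ is lexicographically least. Then $|h|<|g|$. Put $f=g-h$, so that
\begin{gather*}
f^+=(g^+\sm h^+)\cup(h^-\sm g^-),\qquad f^-=(g^-\sm h^-)\cup(h^+\sm g^+),\\
|f|=|g|+|h|-|g^+\cap h^+|-|g^-\cap h^-|<|g|+|h|.
\end{gather*}
Since $g=f+h$, Lemma~\ref{rewrite} with $s=|g|-1$ gives $\|f\|\geq|g|$.

Suppose that $f$ is not primitive. In a decomposition of $f$ into primitive summands, one has weight at least $|g|$, so another one, $e$, has $|e|<|h|$. The pairs $(g,e)$ and $(h,-e)$ are compatible, and by minimality they satisfy (E$'$). Thus $e$ meets at most one side of $g$ and at most one side of $h$. This leaves two possibilities:
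\[
e^+\subseteq g^+\sm h^+,\ \ e^-\subseteq h^+\sm g^+,
\qquad\text{or}\qquad
e^+\subseteq h^-\sm g^-,\ \ e^-\subseteq g^-\sm h^-.
\]
In both cases $\tilde h=h+e$ is a resonance of weight $|h|$, compatible with $g$, such that
\[
g^+\cap\tilde h^+\supseteq g^+\cap h^+,\qquad
\supp g\cup\supp\tilde h\subsetneq\supp g\cup\supp h.
\]
It is primitive, since otherwise Lemma~\ref{rewrite}, applied to $h=\tilde h-e$, would give $\|h\|<|h|$. So $(g,\tilde h)$ is a smaller failing pair, a contradiction.

Hence $f$ is primitive and $|f|\geq|g|$. If $|f|=|g|$, then $|g^+\cap h^+|=|h^-\sm g^-|$, so these two sets form a nonzero summand of $h$. Then $h^+\subseteq g^+$, and $H=h^+$ satisfies (E). Therefore $|f|>|g|>|h|$, and $f,-g,h$ is a scalene triangle.
\end{proof}

\subsection{Classes}
Until the end of Section~\ref{s5} we assume that $\lam$ is tame. By (U), $\delta$ is an ultrametric on every $F_m$. Applying (U) to partial unions, we also get
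\begin{equation}\label{union}
\delta(A_1\sqcup\dots\sqcup A_p,\ B_1\sqcup\dots\sqcup B_p)\leq\max_i\delta(A_i,B_i)
\end{equation}
whenever $|A_i|=|B_i|$ for all $i$.

For $m\geq1$, the relation $\delta(A,B)<m$ is an equivalence relation on $F_m$. We call its equivalence classes the \emph{classes of weight $m$}, and write $\cls A$ for the class of $A$. Sets $A,B\in F_m$ lie in different classes exactly when they are disjoint and $[A,B]$ is primitive. In particular, a one-element set is alone in its class. All other classes will be called \emph{composite}. Sums of classes are taken in the free abelian group which they generate.

\begin{lm}\label{classes}
Let $A=A_1\sqcup\dots\sqcup A_j$ and $B=B_1\sqcup\dots\sqcup B_j$, where all $A_i,B_i$ have weight $r$. If $\delta(A,B)<r$, then $\sum\cls{A_i}=\sum\cls{B_i}$.
\end{lm}
\begin{proof}
For a class $C$ of weight $r$, let $E_C$ be the union of its members. The sets $E_C$ are pairwise disjoint, so it suffices to show that $|A\cap E_C|=|B\cap E_C|$ for all $C$.

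Decompose $[A,B]$ into primitive summands of weight less than $r$, and let $h$ be one of them. Suppose that $h^+$ meets $A_i$ and $h^-$ meets $B_k$. Then $\cls{A_i}=\cls{B_k}$, for otherwise $g=[A_i,B_k]$ and $h$ would contradict (E$'$). Thus each summand is supported in a single set $E_C$, and the required equalities follow.
\end{proof}

For $\nu=(\nu_1,\dots,\nu_p)$, a \emph{$\nu$-splitting} of $A$ is a decomposition $A=A_1\sqcup\dots\sqcup A_p$ with $|A_i|=\nu_i$. One exists if and only if $\lam_A\leq\nu$. Fix $r$. If all parts of $\nu$ are at most $r$, and exactly $j\geq0$ of them equal $r$, put
\[
c(A,\nu)=\cls{A_1}+\dots+\cls{A_j},
\]
and call $A'=A_{j+1}\cup\dots\cup A_p$ the \emph{remainder} of the splitting.

\begin{lm}\label{leading}
The element $c(A,\nu)$ does not depend on the splitting. For $A,B\in F_m$, the difference $c(A,\nu)-c(B,\nu)$ is the same for all $\nu\geq\lam_A,\lam_B$ with parts at most $r$.
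\end{lm}
\begin{proof}
If such a $\nu$ exists, then $\delta(A,B)\leq r$ by \eqref{union}. Fix a decomposition $[A,B]=z+\sum g_k$ with disjoint supports, where $\|z\|<r$ and $|g_k|=r$. Now take any $\nu$ as in the statement and any $\nu$-splittings of $A$ and $B$. The unions
\[
A^*=A_1\sqcup\dots\sqcup A_j\sqcup\bigsqcup_k g_k^-,\qquad
B^*=B_1\sqcup\dots\sqcup B_j\sqcup\bigsqcup_k g_k^+
\]
are indeed disjoint unions, and $[A^*,B^*]=z-[A',B']$. By \eqref{union} and (U), this has norm less than $r$. Lemma~\ref{classes} gives
\[
\sum_{i\leq j}\bigl(\cls{A_i}-\cls{B_i}\bigr)=\sum_k\bigl(\cls{g_k^+}-\cls{g_k^-}\bigr).
\]
The right-hand side depends neither on $\nu$ nor on the splittings, and it vanishes if $A=B$.
\end{proof}

\section{An extension of the theorem of Arnold}\label{s5}

\subsection{A statement suitable for induction}
We have to treat the common coarsenings of several subpartitions simultaneously. For a nonempty family $\cu\subseteq F_m$ put
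\[
\Lam(\cu)=\{\nu\vdash m\mid\nu\geq\lam_A\text{ for all }A\in\cu\}.
\]
Let $\Lam_r(\cu)$ consist of the members of $\Lam(\cu)$ with all parts at most $r$, and let $Z_r(\cu)=Z_{\Lam_r(\cu)}$. Note that
\begin{equation}\label{inter}
Z_r(\cu)\cap Z_r(\cv)=Z_r(\cu\cup\cv).
\end{equation}
Call $\cu$ \emph{$r$-small} if it is nonempty, its diameter with respect to $\delta$ is at most $r$, and $\lam_i\leq r$ whenever $i\in A\in\cu$.

\begin{thm}\label{induction}
For a tame partition the following statements hold.
\begin{enumerate}
\item[$(\mathrm A_r)$] If $r\geq0$ and $\cu$ is $r$-small, then $Z_r(\cu)$ is contractible.
\item[$(\mathrm B_r)$] Let $r\geq1$ and $\nu\in\Lam_r(\cu)$. If some composite class of weight $r$ occurs in $c(A,\nu)$ for all $A\in\cu$, then $X_{\Lam(\cu),\nu}$ is contractible.
\end{enumerate}
\end{thm}

This gives (a)$\Rightarrow$(b) in Theorem~\ref{main}. Indeed, by Lemma~\ref{delete} we may assume that $\lam_1<\mu_1$. Then all classes of weight $r=\mu_1$ are composite, and $(\mathrm B_r)$ applies to $\cu=\{E\}$ and $\nu=\mu$.

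The only $0$-small family is $\{\emptyset\}$, for which $Z_0$ is a point. So $(\mathrm A_0)$ holds. Let $r\geq1$ and assume $(\mathrm A_0),\dots,(\mathrm A_{r-1})$.

\subsection{Proof of $(\mathrm B_r)$}
For $1\leq m\leq r$ and a nonempty $\cv\subseteq F_m$, put $X(\cv)=Z_{m-1}(\cv)\subseteq X_m$. Put $K(\cv)=\{C\}$ if $\cv$ is contained in a composite class $C$, and $K(\cv)=\emptyset$ otherwise. In the first case $\cv$ is $(m-1)$-small, so $X(\cv)$ is contractible. In the second case $\cv$ contains a one-element set or two sets at distance $m$, so $X(\cv)$ is empty, by \eqref{union}.

Consequently there is a continuous map $\kappa$ from $\bigcup_{A\in F_m}X(\{A\})$ to the discrete set of composite classes, which sends $X(\{A\})$ to $\cls A$. Each restriction
\begin{equation}\label{kappa}
\kappa:X(\cv)\longrightarrow K(\cv)
\end{equation}
is a homotopy equivalence. Also, $K(\cv)\cap K(\cv')=K(\cv\cup\cv')$.

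Let $\nu$ have $p$ parts, of which $j$ equal $r$. Let $S$ range over all ways to choose one $\nu$-splitting of each $A\in\cu$, and let $\cu_i^S$ be the family of the $i$th blocks of the chosen splittings. By the definition of $\widetilde X$,
\[
\widetilde X_{\Lam(\cu),\nu}=\bigcup_S X(\cu_1^S)*\dots*X(\cu_p^S).
\]
Applying $\kappa$ in each factor gives a $G_\nu$-equivariant map from this space to
\[
Y=\bigcup_S K(\cu_1^S)*\dots*K(\cu_p^S).
\]
Both spaces are $G_\nu$-CW complexes after barycentric subdivision.

Let $H\subseteq G_\nu$ be a subgroup. The $H$-fixed points in the term indexed by $S$ form the join, over the orbits $O$ of $H$ on $[p]$, of the spaces $X(\bigcup_{i\in O}\cu_i^S)$. By \eqref{inter}, an intersection of several such sets has the same form, with the union taken over several $S$ as well. The same description holds in $Y$, with $K$ in place of $X$. On each of these intersections our map is a join of homotopy equivalences \eqref{kappa}. By the gluing lemma it is a homotopy equivalence on $H$-fixed sets. The equivariant Whitehead theorem and Lemma~\ref{join} now give
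\[
X_{\Lam(\cu),\nu}\simeq Y/G_\nu.
\]

A point $\sum t_iC_i$, with all $C_i$ composite, lies in $Y$ if and only if every $A\in\cu$ has a $\nu$-splitting with $A_i\in C_i$ whenever $t_i>0$. For a composite class $C$ of weight $r$, let $m_C$ be the least coefficient of $C$ in the elements $c(A,\nu)$, $A\in\cu$. The first $j$ blocks of a splitting may be permuted freely, and by Lemma~\ref{leading} the multiset of their classes does not depend on the other blocks. The condition for membership in $Y$ therefore separates into two independent ones. The first says that each $C$ is used at most $m_C$ times among the first $j$ coordinates. The second involves only the remaining coordinates. Accordingly, $Y=Y'*Y''$, $G_\nu=\cs_j\times G''$, and
\[
Y/G_\nu=(Y'/\cs_j)*(Y''/G'').
\]

A point of $Y'/\cs_j$ is determined by listing, for each $C$, the positive numbers $t_i$ with $C_i=C$ in decreasing order, padded with zeros to length $m_C$. Since $\sum m_C\leq j$, every collection of weakly decreasing nonnegative lists of these lengths with total sum $1$ occurs. So $Y'/\cs_j$ is a convex set. It is nonempty because some $m_C$ is positive. Hence $Y/G_\nu$ is contractible. \qed

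\subsection{Proof of $(\mathrm A_r)$}
We first show that $\Lam_r(\cu)\neq\emptyset$, by induction on the common weight of the members of $\cu$. If $\cu=\{A\}$, take $\lam_A$. Otherwise let $s\in[1,r]$ be the diameter of $\cu$. Since $\delta$ is an ultrametric, every $A\in\cu$ is at distance $s$ from some other member, and so has a subset $P_A$ of weight $s$. The identity
\[
[A\sm P_A,B\sm P_B]=[A,B]-[P_A,P_B]
\]
and (U) show that the sets $A\sm P_A$ form an $r$-small family. Apply the induction hypothesis to it, and add a part $s$.

Let $j$ be the least number of parts $r$ in a member of $\Lam_r(\cu)$, and let $\Lam^0$ be the set of members which attain it. This set is downward closed in $\Lam_r(\cu)$. For $\nu\in\Lam_r(\cu)$ and $\nu^0\in\Lam^0$, consider
\[
\epsilon=c(A,\nu)-c(A,\nu^0).
\]
By Lemma~\ref{leading}, $\epsilon$ does not depend on $A\in\cu$. It involves only composite classes, because an element of $A$ of weight $r$ is a block of both splittings.

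If $\nu\notin\Lam^0$, the coefficients of $\epsilon$ have positive sum. A class with positive coefficient occurs in every $c(A,\nu)$, so $X_{\Lam(\cu),\nu}$ is contractible by $(\mathrm B_r)$. Lemma~\ref{cones} gives
\[
Z_r(\cu)\simeq Z_{\Lam^0}.
\]

If $\nu\in\Lam^0$, we claim that $\epsilon=0$. Otherwise, as the coefficients have sum $0$, some composite class $C$ has a positive one. Then every $A\in\cu$ has a $\nu$-splitting with $A_1\in C$. By $(\mathrm A_{r-1})$, the partitions $\lam_{A_1}$ have a common coarsening with parts less than $r$. Substituting it for one part $r$ of $\nu$ contradicts the choice of $j$.

Let $\cw$ be the family of the remainders of all $\nu$-splittings of all $A\in\cu$, with $\nu\in\Lam^0$. We claim that $\cw$ is $(r-1)$-small. The elements of its members have weight less than $r$. Remainders which come from the same $\nu$ are at distance less than $r$, by \eqref{union}. For two remainders which come from the same $A$, the equality $\epsilon=0$ allows us to match the removed blocks class by class. By \eqref{union} the removed sets are at distance less than $r$, and so are their complements in $A$. The ultrametric inequality now proves the claim.

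Deleting the $j$ parts $r$ identifies $\Lam^0$ with $\bigcup_\cv\Lam_{r-1}(\cv)$, where $\cv\subseteq\cw$ ranges over the families obtained by choosing one remainder of each $A\in\cu$. All members of a chain in $\Pi_{\Lam^0}$ have the same blocks of size $r$. Deleting these blocks gives
\[
Z_{\Lam^0}\cong\bigcup_\cv Z_{r-1}(\cv).
\]
By \eqref{inter} and $(\mathrm A_{r-1})$, all terms of this union and all their intersections are contractible. Hence so is the union. This completes the proof of Theorem~\ref{induction}. \qed

\section{Scalene triangles produce homology}\label{s6}

A partition which is not tame has a minimal subpartition which is not tame. So (d)$\Rightarrow$(a) follows from Proposition~\ref{reduce} and the next statement.

\begin{thm}\label{obstruction}
Suppose that $\alpha$ is not tame, but all its proper subpartitions are. Then there are integers $0<s<t$ such that $\alpha\vdash s+t$, all parts of $\alpha$ are at most $s$, and the filter $\Lam=\{\rho\vdash t\mid\alpha\leq\rho\cup(s)\}$ satisfies $\tb_1(X_{\Lam,(t)})\neq0$.
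\end{thm}

In this section $E$, $F_m$ and $\Lam(\cu)$ refer to $\alpha$. By Theorem~\ref{ultra}, we may apply (U), (E) and (E$'$) to any resonances whose supports do not together cover $E$.

\subsection{The choice of $s$ and $t$}
Call a decomposition $E=P\sqcup Q\sqcup W$ a \emph{defect} if $[P,Q]$ is a primitive resonance and, for some $b$ with $|W|<b<|P|$, each of $P\cup W$ and $Q\cup W$ has a subset of weight $b$.

Defects exist. Indeed, let $g_1,g_2,g_3$ be a scalene triangle with $|g_1|<|g_2|<|g_3|$. Its supports cover $E$. Put $P=g_3^+$ and $Q=g_3^-$, and let $W$ be the rest of $E$. Then
\[
P\cup W=g_1^-\sqcup g_2^-,\qquad Q\cup W=g_1^+\sqcup g_2^+.
\]
Thus $|W|=|g_1|+|g_2|-|g_3|<|g_1|$, and we can take $b=|g_1|$.

Choose a defect for which $d=|W|$ is least, and put $s=|P|$ and $t=s+d$. We have $d<s$, and $d>0$ because $[P,Q]$ is primitive. Clearly $\alpha\vdash s+t$, and all parts of $\alpha$ are at most $s$.

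By a \emph{frame} we mean any decomposition $E=P\sqcup Q\sqcup W$ in which $[P,Q]$ is a primitive resonance of weight $s$. Then $|W|=d$. The lemmas below hold for every frame.

\subsection{Auxiliary lemmas}

\begin{lm}\label{cover}
\begin{enumerate}
\item[(i)] If a primitive resonance $h$ with $|h|<s$ is compatible with $[P,Q]$ and meets both $P$ and $Q$, then $W\subseteq\supp h$.
\item[(ii)] If $M\in F_s$ meets both $P$ and $Q$, then $W\subseteq M$.
\item[(iii)] If $I\subseteq P\cup W$, $J\subseteq Q\cup W$ and $d<|I|=|J|<s$, then every element of $W$ lies in exactly one of $I$ and $J$.
\end{enumerate}
\end{lm}
\begin{proof}
In (i), the pair $[P,Q],h$ violates (E$'$). In (ii) and (iii), the identities
\[
[P,Q]=[P,M]+[M,Q],\qquad
[P,Q]=[I,J]+[(P\cup W)\sm I,(Q\cup W)\sm J]
\]
violate (U), since the terms on the right have weight less than $s$. In each case the supports involved must therefore cover $E$, which is the assertion.
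\end{proof}

\begin{lm}\label{side}
A primitive resonance $h$ with $|h|\leq d$ which is compatible with $[P,Q]$ has a side contained in $W$.
\end{lm}
\begin{proof}
Otherwise $h^+$ meets $P$ and $h^-$ meets $Q$, so $W\subseteq\supp h$ by Lemma~\ref{cover}(i). We have $|h|<d$: if $|h|=d$, the sets $h^+\cap P$ and $h^-\cap W$ would have equal weight and would form a proper nonzero summand of $h$. The resonance $f=[P,Q]-h$ satisfies
\[
f^+=(P\cup W)\sm h^+,\qquad f^-=(Q\cup W)\sm h^-,\qquad s<|f|<2s.
\]

Suppose that $f$ is primitive. The complement of its support is $W^*=\supp h\sm W$, and $|W^*|=2|h|-d<|h|$. Since $h^-\subseteq f^+\cup W^*$ and $h^+\subseteq f^-\cup W^*$, the decomposition $f^+\sqcup f^-\sqcup W^*$ is a defect, with $b=|h|$. This contradicts the choice of $d$.

So $f$ has a primitive summand $e\neq f$ with $|e|<s$. The summand $f-e$ meets $W$, since otherwise it would be a proper nonzero summand of $[P,Q]$. Hence $W\not\subseteq\supp e$. By Lemma~\ref{cover}(i), $e$ misses $P$ or $Q$, and by symmetry we may assume that it misses $Q$. Then $e^-\subseteq h^+\cap W$, so $|e|<|h|$.

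The resonances $h$ and $-e$ are compatible, and both miss the nonempty set $Q\sm h^-$. By (E$'$), $e$ misses $h^-$, whence $e^+\subseteq P\sm h^+$. Thus
\[
h+e=[(h^+\sm e^-)\cup e^+,\,h^-]
\]
is a resonance of weight $|h|$. It is primitive, by (U) applied to $h=(h+e)-e$. It is compatible with $[P,Q]$, meets both $P$ and $Q$, and misses $e^-\subseteq W$. This contradicts Lemma~\ref{cover}(i).
\end{proof}

Call a partition of $t$ \emph{low} if it has a part which is at most $d$.

\begin{lm}\label{low}
Let $\sigma\in\Lam(\{P\cup W,Q\cup W\})$ have a part $a\leq d$. Then $W$ has a subset of weight $a$, and every coarsening of $\sigma$ other than $(t)$ is low.
\end{lm}
\begin{proof}
Choose $\sigma$-splittings of $P\cup W$ and $Q\cup W$, and let $I_0,J_0$ be the blocks corresponding to the part $a$. Decompose $[I_0,J_0]$ into primitive summands. By Lemma~\ref{side}, we can choose in each of them a side contained in $W$. The union of these sides and of $I_0\cap J_0$ is a subset of $W$ of weight $a$.

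Suppose that the second assertion fails. Then the parts of $\sigma$ can be divided into two groups whose sums both lie strictly between $d$ and $s$. The group without the part $a$ gives sets $I,J$ as in Lemma~\ref{cover}(iii), with $I\cap I_0=J\cap J_0=\emptyset$. By that lemma $I_0\cap J_0=\emptyset$, so $[I_0,J_0]$ has a primitive summand $h$. By Lemma~\ref{side} and symmetry we may assume that $h^-\subseteq W$. As $h^-$ misses $J$, it lies in $I$. Now the sets $(I\sm h^-)\cup h^+$ and $J$ also satisfy the hypotheses of Lemma~\ref{cover}(iii), but both miss $h^-$, a contradiction.
\end{proof}

\begin{lm}\label{frames}
If $R,R'\in F_s$, $R\cap Q=\emptyset$ and $R'\cap P=\emptyset$, then $R$ and $R'$ are disjoint and $[R,R']$ is primitive.
\end{lm}
\begin{proof}
Suppose that $R\cap R'\neq\emptyset$. This intersection lies in $W$, so there are primitive summands $h$ of $[R,P]$ and $g$ of $[R',Q]$ with $g^+\cap h^+\neq\emptyset$. Here $g^+,h^+\subseteq W$, $h^-\subsetneq P$ and $g^-\subsetneq Q$. By symmetry assume that $|h|\leq|g|$. By (E) there is a set $H\subseteq g^+$ of weight $|h|$. The set
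\[
(Q\sm g^-)\cup(g^+\sm H)\cup h^-
\]
has weight $s$, meets both $P$ and $Q$, and misses $H\subseteq W$. This contradicts Lemma~\ref{cover}(ii), and proves disjointness for all pairs $R,R'$ as in the statement.

If $[R,R']$ had a proper nonzero summand, exchanging its sides between $R$ and $R'$ would give two disjoint members of $F_s$, each meeting both $R$ and $R'$. By what we have just proved, each of them would meet both $P$ and $Q$. Both would then contain $W\neq\emptyset$, which is absurd.
\end{proof}

\subsection{Proof of Theorem~\ref{obstruction}}
Let $E=P\sqcup Q\sqcup W$ be the chosen defect, with its number $b$. Since $d<s$, the family $F_s$ is the disjoint union of the following three subfamilies: $\mathcal R_1$, the sets which miss $Q$; $\mathcal R_2$, the sets which miss $P$; and $\mathcal R_3$, the sets which meet both. Hence $\Lam=\Lam_1\cup\Lam_2\cup\Lam_3$, where
\[
\Lam_i=\{\rho\vdash t\mid\rho\geq\alpha_{E\sm R}\text{ for some }R\in\mathcal R_i\}.
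\]
Let $\Theta$ be the set of low partitions in $\Lam_1\cap\Lam_2$. We claim that
\begin{equation}\label{theta}
\text{if }\sigma\in\Theta,\text{ then }\sigma\notin\Lam_3,
\text{ and }\sigma'\in\Theta\text{ whenever }\sigma\leq\sigma'<(t).
\end{equation}

Choose $R\in\mathcal R_1$ and $R'\in\mathcal R_2$ with $\sigma\geq\alpha_{E\sm R},\alpha_{E\sm R'}$. By Lemma~\ref{frames} they determine a frame $E=R\sqcup R'\sqcup W'$. Lemma~\ref{low} for this frame gives the second assertion of \eqref{theta}. It also gives a set $W_0\subseteq W'$ whose weight is a part $a\leq d$ of $\sigma$.

Suppose that $\sigma\geq\alpha_{E\sm M}$ with $M\in\mathcal R_3$. If $M$ missed $R'$, then Lemma~\ref{frames} for the new frame, applied to $M$ and $Q$, would show that $M$ misses $Q$. So $M$ meets $R'$, and similarly it meets $R$. By Lemma~\ref{cover}(ii), $W'\subseteq M$. Now $E\sm M$ has a subset $N$ of weight $a$. The set $(M\sm W_0)\cup N$ has weight $s$, meets $R$ and $R'$, and does not contain $W'$. This contradicts the same lemma, and \eqref{theta} follows.

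The space $X_{\Lam,(t)}$ is the union of the subcomplexes $X'=X_{\Lam_1,(t)}$ and $X''=X_{\Lam_2\cup\Lam_3,(t)}$. Its vertices are number partitions, and two distinct vertices are adjacent exactly when they are comparable. A refinement of a member of $\Theta$ is low, and by \eqref{theta} it lies outside the filter $\Lam_3$. So it belongs to $\Theta$ if it is a vertex of $X'\cap X''$. Together with \eqref{theta}, this shows that $\Theta$ is the vertex set of a union of connected components of $X'\cap X''$.

Let $u=(s,d)$, and let $v$ be the partition with parts $b$ and $t-b$. Both are coarsenings of $\alpha_{Q\cup W}\in\Lam_1$ and of $\alpha_{P\cup W}\in\Lam_2$. Thus they are connected within $X'$, and also within $X''$. However, $u\in\Theta$ while $v$ is not low, so they lie in different components of $X'\cap X''$. Hence $u-v$ is a nonzero element of the kernel of
\[
H_0(X'\cap X'';\Q)\longrightarrow H_0(X';\Q)\oplus H_0(X'';\Q).
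\]
The Mayer--Vietoris sequence gives $H_1(X_{\Lam,(t)};\Q)\neq0$. This proves Theorem~\ref{obstruction}, and with it Theorem~\ref{main}. \qed

\section{Consequences for the conjecture of Sundaram and Welker}\label{s7}

\subsection{Explicit criteria}

\begin{crl}\label{short}
\begin{enumerate}
\item[(i)] Every subpartition of a spherical partition is spherical.
\item[(ii)] Let $d>0$ and let $a,b,c\geq0$ be distinct. No spherical partition contains the multiset $\{a,a+d,b,b+d,c,c+d\}$, where a zero is to be omitted.
\item[(iii)] Every partition with $l\leq4$ or $n\leq8$ is spherical. A partition of length $5$ fails to be spherical exactly when its parts are $d,a,a+d,b,b+d$ with $a\neq b$.
\end{enumerate}
\end{crl}
\begin{proof}
Tameness passes to subpartitions, which gives (i). In (ii), the identity $(a+d)+b=a+(b+d)$ and its two images under cyclic permutation of $a,b,c$ form a scalene triangle.

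For (iii), let $g_1,g_2,g_3$ be a scalene triangle. The union of their supports is the disjoint union of the six sets $E_{ij}=g_i^+\cap g_j^-$, $i\neq j$. Let $a,b,c$ be the weights of $E_{21},E_{32},E_{13}$. Since the $g_i$ are resonances, $E_{12},E_{23},E_{31}$ have weights $a+d,b+d,c+d$ for some $d$. Changing all signs if necessary, we may assume $d\geq0$. The weights of the $g_i$ are $a+c+d$, $a+b+d$ and $b+c+d$, so $a,b,c$ are distinct, and at least two of them are positive. If $d=0$, one of the $g_i$ is therefore not primitive. Hence $d>0$, at least five of the sets $E_{ij}$ are nonempty, and $n\geq3d+2(a+b+c)\geq9$. If $l=5$, the nonempty sets are singletons. The converse for $l=5$ is (ii) with $c=0$.
\end{proof}

When many parts equal $1$, the criterion takes a simpler form.

\begin{crl}\label{ones}
Consider the following condition: for every part $c$ of $\lam$, each collection of smaller parts with sum at least $c$ contains a subcollection with sum exactly $c$. This condition implies that $\lam$ is spherical. If at least $\lam_1-1$ parts of $\lam$ equal $1$, the converse holds as well.
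\end{crl}
\begin{proof}
Assume the condition. Applying it to a largest part in a primitive resonance shows that this resonance has a one-element side. In a scalene triangle, however, every element in the support of the heaviest member lies in the support of a lighter one. So the heaviest member has no one-element side, and $\lam$ must be tame.

Suppose that the condition fails for $c=\lam_k$. Inside an offending collection choose a minimal set $P$ of weight at least $c$. Then $|P|=c+e$, where $0<e<\lam_i<c$ for all $i\in P$. Let $Q$ consist of $k$ and of $e$ elements of weight $1$. The resonance $[P,Q]$ is primitive, since every subset of $Q\sm\{k\}$ is lighter than every element of $P$. Take $i\in P$ and a set $N\supseteq Q\sm\{k\}$ consisting of $\lam_i$ elements of weight $1$. Then $[P,Q]$ and $[\{i\},N]$ violate (E$'$).
\end{proof}

The condition holds for the partitions of Arnold and for those of Almousa and Wood. The first paragraph of the proof applies whenever all primitive resonances have a one-element side, so it also covers generic partitions; compare the sequential resonances of \cite{Ko2}.

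The main theorem also settles the corresponding question for arbitrary filters.

\begin{crl}
Let $\Lam$ be a nonempty filter. The spaces $X_{\Lam,\mu}$ are $\Q$-acyclic for all nonminimal $\mu\in\Lam$ if and only if $\Lam$ has a least element and this element is tame. In that case they are contractible.
\end{crl}
\begin{proof}
If $\Lam$ has a least element, this is Theorem~\ref{main}. Otherwise let $\mu$ be minimal among the partitions lying above two different minimal elements of $\Lam$. The type of each vertex of $X_{\Lam,\mu}$ lies above exactly one minimal element, and adjacent vertices give the same one. So $X_{\Lam,\mu}$ is disconnected.
\end{proof}

\subsection{The number of spherical partitions}

\begin{thm}
A spherical partition of $n$ has at most $3\log_2(n+1)$ different part sizes. The number of spherical partitions of $n$ is $\exp(\Theta(\log^2n))$.
\end{thm}
\begin{proof}
We show by induction on $k$ that $\#F_m\leq4^{k/3}$ for every $m$ and every tame partition with $k$ parts, all distinct. Assume that $\#F_m\geq2$. Choose $A,B\in F_m$ at the least positive distance $s$, and a primitive summand $[P,Q]$ of $[A,B]$ of weight $s$, with $P\subseteq A\sm B$ and $Q\subseteq B\sm A$. Since the parts are distinct, $\#(P\cup Q)\geq3$.

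Let $A'\in F_m$ with $P\not\subseteq A'$. Then $[A,A']$ has a primitive summand $g$ such that $g^+$ meets $P$. We have $|g|\geq s$, because $(A\sm g^+)\cup g^-\in F_m$ is at distance $|g|$ from $A$. By (E) there is a set $H\subseteq g^+$ of weight $s$ which meets $P$. The members $(A\sm P)\cup Q$ and $(A\sm H)\cup Q$ of $F_m$ are at distance less than $s$, so they coincide. Thus $P=H$, and $P$ misses $A'$.

So every member of $F_m$ contains $P$ or misses it. By symmetry the same holds for $Q$. There are therefore at most four possible intersections with $P\cup Q$, and induction applied to $E\sm(P\cup Q)$ gives $\#F_m\leq4\cdot4^{(k-3)/3}$.

If a spherical partition of $n$ has $k$ different part sizes, apply this bound to the subpartition with one part of each size. We get $2^k\leq(n+1)4^{k/3}$, which is the first assertion. Specifying the part sizes and their multiplicities gives the upper bound $(n+1)^{6\log_2(n+1)}$ for the number of spherical partitions.

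For the lower bound, let $k$ be largest with $4^{k+1}\leq n$. Choose integers $a_i$ with $4^{i-1}\leq a_i<2\cdot4^{i-1}$ for $1\leq i\leq k$, and add the part $n-\sum a_i$. Each part exceeds the sum of the smaller ones, so there is no nonzero resonance. This gives $4^{k(k-1)/2}$ tame partitions of $n$.
\end{proof}

\subsection{Polynomials over finite fields}

\begin{crl}
If $\lam$ is tame, then exactly $q^{l(\lam)}$ polynomials in ${\mathbb F}_q[z]$ have the form $\prod(z-z_i)^{\lam_i}$ with $z_i\in\overline{\mathbb F}_q$.
\end{crl}
\begin{proof}
Let $\Lam=\{\rho\mid\rho\geq\lam\}$, and let $V\subseteq\overline{\mathbb F}_q^{\,n}$ be the set of vectors $x$ whose pattern of equal coordinates $\pi(x)$ lies in $\Pi_\Lam$. We have to count the $\cs_n$-orbits in $V$ which are stable under the Frobenius map $\phi$. Their number is the average over $g\in\cs_n$ of $N_g=\#\{x\in V\mid\phi(x)=gx\}$.

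If $\phi(x)=gx$, then $g$ fixes $\pi(x)$. If $g$ fixes a set partition $\pi$ with $p$ blocks, the equation has exactly $q^p$ solutions with $\pi(x)\geq\pi$, since a cycle of $k$ blocks contributes a factor $q^k$. M\"obius inversion in the fixed poset $\Pi_\Lam^g$ gives
\[
N_g=-\sum_{\pi\in\Pi_\Lam^g}\tilde\chi\bigl(\Delta(\{x\in\Pi_\Lam^g\mid x<\pi\})\bigr)\,q^{\#\pi},
\]
where $\tilde\chi$ is the reduced Euler characteristic. By Burnside's lemma, applied to the action of $\St_\pi$ on chains, the average equals $-\sum_{\mu\geq\lam}\tilde\chi(\xlm)\,q^{l(\mu)}$. By Theorem~\ref{main} only the term $\mu=\lam$ is nonzero, and it equals $q^{l(\lam)}$.
\end{proof}

\end{document}
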